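\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\pen{{\mathrm{pen}}}
\def\1{\mathds{1}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\be{\boldsymbol{\varepsilon}}

\begin{document}

\title[Transition density of a hidden Markov chain]{An elementary proof of Lacour's risk bounds for the transition density of a hidden Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary $\beta$-mixing Markov chain $(X_i)$ is observed through $Y_i=X_i+\varepsilon_i$, where the noise has a known distribution. Lacour estimated its transition density by a quotient of two adaptive deconvolution estimators. We give a short and self-contained proof of her bound on the $L^2$ risk of this quotient, and of her oracle inequalities for its numerator and denominator. The estimators are unchanged and no assumption is added. The only concentration tool is an inequality for sums of independent vectors, proved in a few lines by expanding a square. Talagrand's inequality, Berbee's coupling and Viennet's variance bound are not needed.
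\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
Y_i=X_i+\varepsilon_i,\qquad i=1,\dots,n+1.
\end{equation}
The hidden sequence $(X_i)$ is a real-valued stationary Markov chain. The errors $\varepsilon_i$ are i.i.d., independent of the chain, and have a known density $q$. The quantity of interest is the transition density $\Pi=F/f$, where $f$ and $F$ denote the densities of $X_i$ and of $(X_i,X_{i+1})$.

For independent $X_i$, recovering $f$ is the deconvolution problem of \cite{CH88} and \cite{Fan91}. A penalized choice of the frequency cut-off was analysed by \cite{CRT06}, and by \cite{CDT08} for dependent data. For the model \eqref{model}, \cite{L06} proves oracle inequalities for penalized estimators $\tilde f$ and $\tilde F$. Her main result, Theorem~3, bounds the risk of the truncated quotient $\tilde F/\tilde f$ by the risks of $\tilde f$ and $\tilde F$, up to a term of order $1/n$. The proofs use Talagrand's inequality in the form of \cite{KR05}, Berbee's coupling lemma and the variance bound of \cite{V97}. We know of no other proof of these results. The later paper \cite{L08} concerns a different estimator and ordinary smooth noise only. \cite{DK18} need only Hoeffding's inequality, but they treat independent data with another selection rule and lose a logarithmic factor.

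Our purpose is to prove all three theorems of \cite{L06} by elementary means. Three observations shorten the argument.
\begin{enumerate}
\item Every empirical process in the problem is the norm of a sum of vectors of $L^2$. Its deviations can be bounded by adding one vector at a time and expanding the squared norm (Lemma~\ref{hilbert}).
\item All the estimators in a collection are orthogonal projections of the largest one. Pythagoras' theorem then handles the selection step, and the main theorem requires a deviation bound for one deterministic model only.
\item The quotient can be inaccurate only at points where $\tilde f$ is too small. We bound the expected Lebesgue measure of this set, rather than the probability that it is nonempty.
\end{enumerate}
All three theorems then follow from the same two estimates, one for the noise and one for the chain.

We refer throughout to the arXiv version of \cite{L06}, and we prove its theorems under the assumptions stated there. This requires care on two points. The proof of her Theorem~3 calls for an exceptional probability of order $n^{-3}$, but the coupling error is bounded there only by $O(n^{-2})$. Observation (3) lets us keep the stated mixing exponent $\theta>6$. Also, the proof of her Theorem~2 uses $\|q\|$ and $\|F\|_\infty$, which are not assumed finite. Neither quantity appears below.

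Several ingredients come from earlier work. Separating the noise from the chain by conditioning is taken from \cite{L06} and \cite{CDT08}, and the algebraic treatment of the quotient from \cite{L06}. The statement of Lemma~\ref{hilbert} is known: up to constants, it is a special case of Talagrand's inequality. Following an exponential function of the norm along the partial sums is a classical method, see \cite{KS91} and \cite{P94}, and \cite{J26} for recent and much finer bounds. Comparing alternate blocks with independent ones in total variation is the method of \cite{Yu94}, used in Hilbert spaces by \cite{MMKP25}. Letting the block length depend on the size of the deviation comes from the Fuk--Nagaev inequality of \cite{Rio00}. The comparison of two nested estimators is in the spirit of \cite{Lep91}. None of these results is invoked in the proofs.

Section~2 lists the assumptions and Section~3 recalls the estimators. The theorems are stated in Section~4 and applied to two families of noise in Section~5. Section~6 contains the proofs.

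\section{Notations and Assumptions}

We treat $f$ and $F$ together. For $d=1$, put $g=f$, $Q=q$ and $\bX_i=X_i$. For $d=2$, put $g=F$, $Q(x,y)=q(x)q(y)$ and $\bX_i=(X_i,X_{i+1})$. Define $\bY_i$ and $\be_i$ likewise, so that $\bY_i=\bX_i+\be_i$ and $\be_i$ has density $Q$.

The norm and inner product of the real space $L^2(\R^d)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The Fourier transform of $h$ is $h^*(u)=\int e^{-iu\cdot x}h(x)dx$, and $|A|$ is the Lebesgue measure of $A\subset\R$. For a random variable $Z\geq0$ and $t>0$ we write
\begin{equation}\label{trunc}
\E[Z^2;Z>t]=\E[Z^2\1_{Z>t}]=t^2P(Z>t)+\int_t^\infty 2xP(Z>x)\,dx .
\end{equation}
The total variation distance between two laws is $\sup_A|\mu(A)-\nu(A)|$. The mixing coefficient $\beta_k$ is the supremum over $j$ of this distance between the joint law of $(X_i)_{i\leq j}$ and $(X_i)_{i\geq j+k}$ and the product of their laws.

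The assumptions are those of \cite{L06}.
\begin{description}
\item[A1] $q^*(u)\neq0$ for every $u$.
\item[A2] For some $s\geq0$, some $b,k_0,k_1>0$ and some real $\gamma$, with $\gamma>0$ if $s=0$,
$$k_0\leq |q^*(u)|\,(1+u^2)^{\gamma/2}e^{b|u|^s}\leq k_1\qquad\text{for every }u.$$
\item[A3] $(X_i)$ is stationary and $X_i$ has density $f$.
\item[A4] Either $\beta_k$ decreases geometrically, or $\beta_k\leq Mk^{-\theta}$ with $\theta>6$.
\end{description}
The first case of A4 implies the second one with $\theta=7$, so we always use the second.

Set
$$\Delta(m)=\frac1{2\pi}\int_{-\pi m}^{\pi m}|q^*(u)|^{-2}du .$$
We have $|q^*|\leq1$. Moreover A2 gives $|q^*(u)|^{-2}\geq c|u|^\eta$ for some $c>0$, with $\eta=2\gamma$ if $s=0$ and $\eta=1$ otherwise. Hence, with another $c>0$,
\begin{equation}\label{growth}
\Delta(m)\geq\max(m,\,cm^{1+\eta}).
\end{equation}
Finally, for $r\geq 0$ and $a,l>0$, the class $\mathcal A_{\delta,r,a}(l)$ consists of the densities $f$ such that $\int|f^*(u)|^2(1+u^2)^\delta e^{2a|u|^r}du\leq l$.

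\section{Estimation procedure}

We write the estimators of \cite{L06} as kernel estimators, which avoids the use of a basis.

\subsection{Projection spaces}

For an integer $m\geq1$, let $I_m=[-\pi m,\pi m]^d$. Let $S_m$ be the space of functions of $L^2(\R^d)$ whose Fourier transform vanishes outside $I_m$. We define $h_m$ by $h_m^*=h^*\1_{I_m}$; for $h\in L^2$, it is the orthogonal projection of $h$ on $S_m$. Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{sup}
\|h_m\|_\infty\leq m^{d/2}\|h\| .
\end{equation}
Define two elements of $S_m$ by $\varphi_m^*=\1_{I_m}$ and $\psi_m^*=\1_{I_m}/Q^*$. By Plancherel's formula,
\begin{equation}\label{norms}
\|\varphi_m\|^2=m^d,\qquad\|\psi_m\|^2=\Delta^d(m).
\end{equation}
Taking Fourier transforms also shows that
\begin{equation}\label{means}
\E\,\psi_m(\cdot-\be_i)=\varphi_m,\qquad \E\,\varphi_m(\cdot-\bX_i)=g_m .
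\end{equation}

\subsection{Estimation of $f$ and $F$}

The estimator on $S_m$ and its unobserved noise-free counterpart are
$$\hat g_m=\frac1n\sum_{i=1}^n\psi_m(\cdot-\bY_i),\qquad
\bar g_m=\frac1n\sum_{i=1}^n\varphi_m(\cdot-\bX_i).$$
If $m\leq m'$, then $\hat g_m$, $\bar g_m$ and $g_m$ are the projections on $S_m$ of $\hat g_{m'}$, $\bar g_{m'}$ and $g_{m'}$.

Lacour's contrast is $\|h\|^2-(2/n)\sum_i v_h(\bY_i)$, where $v_h^*(u)=h^*(u)/Q^*(-u)$. For $h\in S_m$ we have $v_h(y)=\langle h,\psi_m(\cdot-y)\rangle$, so the contrast equals $\|h-\hat g_m\|^2-\|\hat g_m\|^2$. Its minimizer on $S_m$ is therefore $\hat g_m$, and her penalized estimator is
\begin{equation}\label{select}
\tilde g=\hat g_{\hat m},\qquad
\hat m\in\underset{m\in\M}{\arg\min}\,\{-\|\hat g_m\|^2+\pen(m)\}.
\end{equation}
Here $\M$ is a nonempty subset of
$$\M_{n,d}=\{m\geq1:\ \Delta^d(m)\leq n\}.$$
We replace the letter $g$ by $f$ when $d=1$ and by $F$ when $d=2$.

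\subsection{Estimation of $\Pi$}

The transition density is estimated on $B^2$, where $B$ is a compact set with the following properties.
\begin{description}
\item[A5] $f\geq f_0>0$ on $B$.
\item[A6] $\Pi\leq\|\Pi\|_{B,\infty}<\infty$ on $B^2$.
\end{description}
With the convention $0/0=0$, the estimator is
\begin{equation}\label{quotient}
\tilde\Pi(x,y)=
\begin{cases}
\tilde F(x,y)/\tilde f(x)&\text{if }|\tilde F(x,y)|\leq n|\tilde f(x)|,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We write $\|\cdot\|_B$ for the norm of $L^2(B^2)$.

\section{Results}

We begin with the oracle inequalities.

\begin{thm}\label{oracle}
Assume A1--A4. Let $d\in\{1,2\}$, $\alpha\geq[s-d(1-s)_+]_+$ and
$$\pen(m)=K\,\frac{(\pi m)^\alpha\Delta^d(m)}{n}.$$
There is a constant $K_0$, depending only on $k_0,k_1,b,\gamma,s$, such that for all $K\geq K_0$ and all nonempty $\M\subset\M_{n,d}$ the estimator \eqref{select} satisfies
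$$\E\|\tilde g-g\|^2\leq3\min_{m\in\M}\{\|g-g_m\|^2+\pen(m)\}+\frac Cn .$$
The constant $C$ depends only on the constants in A2 and A4.
\end{thm}

Theorems~1 and~2 of \cite{L06} have the factor $4$ in place of $3$. They correspond to $\M=\M_{n,d}$ and $\alpha=[s-d(1-s)_+/2]_+$, which is an admissible exponent. Her rates of convergence are derived from these inequalities by a deterministic computation that we do not repeat.

The main result is Theorem~3 of \cite{L06}.

\begin{thm}\label{main}
Assume A1--A6, and that $f\in\mathcal A_{\delta,r,a}(l)$ with $\delta>1/2$. Let $\tilde f$ be selected in the collection
$$\M'_n=\left\{m\in\M_{n,1}:\ m\geq\ln\ln n,\quad m\Delta(m)\leq\frac n{(\ln n)^2}\right\}.$$
Then there is a constant $C$ such that, for $n$ large enough, the estimator \eqref{quotient} satisfies
$$\E\|\tilde\Pi-\Pi\|_B^2\leq\frac8{f_0^2}\Big(\E\|\tilde F-F\|^2+\|\Pi\|_{B,\infty}\,\E\|\tilde f-f\|^2\Big)+\frac Cn .$$
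\end{thm}

By A2, the collection $\M'_n$ contains $\lceil\ln\ln n\rceil$ for large $n$. The proof of Theorem~\ref{main} does not use Theorem~\ref{oracle}. It applies to any estimator $\tilde F$ and any data-driven choice of $\hat m$ in $\M'_n$, and it uses the smoothness of $f$ only through the integrability of $f^*$.

Inserting Theorem~\ref{oracle} in Theorem~\ref{main} gives the following bound, where $\pen_d$ is the penalty used in dimension $d$.

\begin{cor}\label{both}
Under the assumptions of Theorems~\ref{oracle} and~\ref{main}, for $n$ large enough,
\begin{align*}
\E\|\tilde\Pi-\Pi\|_B^2\leq{}& C\min_{m\in\M_{n,2}}\{\|F-F_m\|^2+\pen_2(m)\}\\
&+C\min_{m\in\M'_n}\{\|f-f_m\|^2+\pen_1(m)\}+\frac Cn .
\end{align*}
\end{cor}

\section{Examples}

In the setting of Corollary~\ref{both}, suppose that $\|f-f_m\|^2$ and $\|F-F_m\|^2$ are $O(m^{-2\delta})$. The values of $m$ chosen below belong to both collections for large $n$.

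\subsection{Gamma noise}

If $q^*(u)=(1+iu)^{-\gamma}$ with $\gamma>0$, then $s=0$ and $\Delta(m)$ is of order $m^{2\gamma+1}$. Take $\alpha=0$ and $m$ of order $n^{1/(2\delta+4\gamma+2)}$. This gives
$$\E\|\tilde\Pi-\Pi\|_B^2\leq Cn^{-2\delta/(2\delta+4\gamma+2)}.$$
The bound includes the shape parameters $\gamma\leq1/2$, for which $q\notin L^2$.

\subsection{Stable noise}

If $q^*(u)=e^{-b|u|^s}$ with $0<s\leq2$, take the largest $m$ such that $8b(\pi m)^s\leq\ln n$. Then $\Delta(m)\leq mn^{1/4}$ and
$$\E\|\tilde\Pi-\Pi\|_B^2\leq C(\ln n)^{-2\delta/s}.$$
This covers Cauchy and Gaussian errors.

\section{Proofs}

The positive constants $c$ and $C$ may change from line to line. They depend only on the constants in A2 and A4, except in Subsection~\ref{proofmain}, where they may also depend on $f_0$.

The contributions of the noise and of the chain to the error are measured by
$$U_m=\sqrt{\frac n{\Delta^d(m)}}\,\|\hat g_m-\bar g_m\|,\qquad
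Z_m=\sqrt{\frac n{m^d}}\,\|\bar g_m-g_m\| .$$
We also set
$$w_m=\frac1{\Delta^d(m)}\sup_{\|h\|=1}\E\langle h,\psi_m(\cdot-\be_1)\rangle^2 .$$
By \eqref{norms}, $0<w_m\leq1$. Both theorems follow from the next two estimates, which hold for all $m,n\geq1$.

\begin{prop}\label{noise}
There are numerical constants $c,C>0$ such that, for $t\geq4$,
$$\E[U_m^2;U_m>t]\leq C\big(e^{-ct^2/w_m}+e^{-c\sqrt n}\big).$$
\end{prop}

\begin{prop}\label{chain}
Let $\omega=(\theta-6)/(\theta+1)\in(0,1)$. For $t\geq1$,
$$\E[Z_m^2;Z_m>t]\leq C\big(e^{-ct^\omega}+n^{-5/2}t^{-5}\big).$$
\end{prop}

\subsection{Proof of Theorem \ref{oracle}}

If $g\notin L^2$, the right-hand side is infinite, so assume that $g\in L^2$. Put
$$V_j=\|\hat g_j-g_j\|^2,\qquad W=\max_{j\in\M}\,(3V_j-\pen(j))_+ ,$$
and note that $\|\hat g_j-g\|^2=\|g-g_j\|^2+V_j$. We claim that for every $m\in\M$,
\begin{equation}\label{pathwise}
\|\tilde g-g\|^2\leq3\|g-g_m\|^2+3\,\pen(m)+W .
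\end{equation}
If $\hat m\leq m$, then \eqref{select} gives $\|\hat g_m-\tilde g\|^2=\|\hat g_m\|^2-\|\tilde g\|^2\leq\pen(m)$. Thus
$$\|\tilde g-g\|^2\leq2\,\pen(m)+2\|g-g_m\|^2+2V_m ,$$
and \eqref{pathwise} follows from $2V_m\leq\pen(m)+W$.

If $\hat m>m$, then \eqref{select} gives $\pen(\hat m)\leq\pen(m)+\|\tilde g-\hat g_m\|^2$. The function $\tilde g-\hat g_m$ is the projection of $(\tilde g-g_{\hat m})+g_{\hat m}$ on $S_m^\perp$, so its norm is at most $\sqrt{V_{\hat m}}+\|g-g_m\|$. Thus
$$3V_{\hat m}\leq\pen(\hat m)+W\leq\pen(m)+2V_{\hat m}+2\|g-g_m\|^2+W .$$
Subtracting $2V_{\hat m}$ and using $\|g-g_{\hat m}\|\leq\|g-g_m\|$, we again obtain \eqref{pathwise}.

It remains to show that $\E W\leq C/n$. Let $K\geq192$, and define $t_m\geq4$ and $z_m\geq1$ by
$$t_m^2=K(\pi m)^\alpha/12,\qquad z_m^2=\Delta(m)/m .$$
We have $3nV_m\leq6\Delta^d(m)U_m^2+6m^dZ_m^2$, while
$$n\,\pen(m)=12\Delta^d(m)t_m^2\geq6\Delta^d(m)t_m^2+6m^dz_m^2 .$$
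Therefore
$$n\,\E W\leq6\sum_{m\in\M}\Big(\Delta^d(m)\,\E[U_m^2;U_m>t_m]+m^d\,\E[Z_m^2;Z_m>z_m]\Big).$$
By \eqref{growth}, $z_m^2\geq cm^\eta$. Also $m^d\leq\Delta^d(m)\leq n$ on $\M$, so that $\M$ has at most $n$ elements. Propositions~\ref{noise} and~\ref{chain} now bound $n\,\E W$ by a constant times
$$\sum_{m\geq1}\Delta^d(m)e^{-ct_m^2/w_m}+\sum_{m\geq1}m^de^{-cm^{\eta\omega/2}}+n^2\big(e^{-c\sqrt n}+n^{-5/2}\big).$$
The second sum converges and the last term is bounded.

For the first sum, take $\kappa$ from Lemma~\ref{directional} and let $\tau=\max(s,d\kappa)>0$. The condition on $\alpha$ means that $\alpha+d\kappa\geq\tau$. Hence Lemma~\ref{directional} gives $ct_m^2/w_m\geq c_1Km^\tau$. On the other hand, A2 gives $\Delta(m)\leq Cm^{1+2|\gamma|}e^{2b(\pi m)^s}$, so that $\Delta^d(m)\leq\exp(c_2m^\tau)$. The constants $c_1$ and $c_2$ depend only on $k_0,k_1,b,\gamma,s$. If $K\geq K_0=\max(192,(c_2+1)/c_1)$, the first sum is at most $\sum_me^{-m^\tau}<\infty$. \qed

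\subsection{Proof of Proposition \ref{noise}}

We work conditionally on the chain. Write $U_m=n^{-1/2}\|\sum_{i=1}^n\xi_i\|$ with
$$\xi_i=\Delta^{-d/2}(m)\big(\psi_m(\cdot-\bX_i-\be_i)-\varphi_m(\cdot-\bX_i)\big).$$
By \eqref{norms} and \eqref{means}, $\xi_i$ is a random unit vector minus its mean. Hence $\|\xi_i\|\leq2$ and $\E\|\xi_i\|^2\leq1$. Since translations preserve the norm, we also have $\E\langle h,\xi_i\rangle^2\leq w_m\|h\|^2$.

The $\xi_i$ with odd index are independent, and so are those with even index. If $U_m>t$, one of the two corresponding sums has norm larger than $R=t\sqrt n/2$. For $t\geq4$, Lemma~\ref{hilbert} applies to each of them with $N=n$, $L=2$, $\sigma=1$ and $w=w_m$. It gives
$$P(U_m>t)\leq2e^{-t^2/(512w_m)}+2e^{-t\sqrt n/48}.$$
This bound does not depend on the chain, so it holds unconditionally. We conclude by \eqref{trunc}, using $w_m\leq1$ and $t\sqrt n\geq(t+\sqrt n)/2$. \qed

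\subsection{Proof of Proposition \ref{chain}}

By \eqref{trunc}, it is enough to prove that
\begin{equation}\label{tail}
P(Z_m>t)\leq C\big(e^{-ct^\omega}+n^{-5/2}t^{-7}\big),\qquad t\geq1 .
\end{equation}
Write $Z_m=n^{-1/2}\|\sum_{i=1}^n\zeta_i\|$ with $\zeta_i=m^{-d/2}(\varphi_m(\cdot-\bX_i)-g_m)$. Again $\zeta_i$ is a random unit vector minus its mean, so $\|\zeta_i\|\leq2$ and $\E\|\zeta_i\|^2\leq1$. In particular $Z_m\leq 2\sqrt n$. We may therefore assume that $t_0\leq t\leq2\sqrt n$, where $t_0$ is a large constant; smaller values of $t$ are covered by increasing $C$.

The function $(x,y)\mapsto m^{-d}\langle\varphi_m(\cdot-x),\varphi_m(\cdot-y)\rangle$ is bounded by $1$ in absolute value. Its integrals against the law of $(\bX_i,\bX_j)$ and against the product of the marginals differ by exactly $\E\langle\zeta_i,\zeta_j\rangle$. Hence $|\E\langle\zeta_i,\zeta_j\rangle|\leq2\beta_{j-i-1}$ for $j\geq i+2$. Expanding the square, any sum $T$ of at most $\ell$ consecutive $\zeta_i$ satisfies
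$$\E\|T\|^2\leq\beta_*\ell,\qquad\text{where }\beta_*=3+4\sum_{k\geq1}\beta_k .$$

Take $\ell=\lceil\sqrt n\,t^{1-\omega}\rceil$, so that $\ell\leq2n$. Cut $\{1,\dots,n\}$ into $N=\lceil n/\ell\rceil\leq3n/\ell$ consecutive blocks of length $\ell$, the last one possibly shorter. Let $T_j$ be the sum of the $\zeta_i$ over the $j$th block. Then $T_1,\dots,T_j$ are functions of $(X_i)_{i\leq j\ell+1}$, while $T_{j+2}$ is a function of $(X_i)_{i\geq j\ell+1+\ell}$. By induction and the triangle inequality, the joint law of $p$ block sums of the same parity is within $p\beta_\ell$ of the product of their laws in total variation.

If $Z_m>t$, the sum of the odd blocks or that of the even blocks has norm larger than $R=t\sqrt n/2$. Under each of the two product laws, we apply Lemma~\ref{hilbert} with $L=2\ell$ and $\sigma^2=w=\beta_*\ell$. Since
$$\frac RL\geq\frac{t^\omega}8\qquad\text{and}\qquad\frac{R^2}{N\sigma^2}\geq\frac{t^2}{12\beta_*},$$
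its hypotheses hold when $t_0$ is large enough. We obtain
$$P(Z_m>t)\leq2e^{-ct^\omega}+N\beta_\ell .$$
Finally, $(1-\omega)(\theta+1)=7$ and $\theta>6$, so
$$N\beta_\ell\leq3Mn\,\ell^{-\theta-1}\leq3Mn^{(1-\theta)/2}t^{-7}\leq3Mn^{-5/2}t^{-7}.$$
This proves \eqref{tail}. \qed

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Let $n\geq2\|\Pi\|_{B,\infty}$ and
$$G=\{x\in B:\ \tilde f(x)<f_0/2\}.$$
On $G\times B$ we have $|\tilde\Pi-\Pi|\leq2n$. On $(B\setminus G)\times B$ the truncation can only reduce the error: if $|\tilde F/\tilde f|>n$, then $\Pi\leq n/2\leq|\tilde F/\tilde f-\Pi|$. On this set, therefore,
$$|\tilde\Pi-\Pi|\leq\frac{|\tilde F-F+\Pi\,(f-\tilde f)|}{\tilde f}
\leq\frac2{f_0}\big(|\tilde F-F|+\Pi\,|\tilde f-f|\big).$$
Since $\int_B\Pi^2(x,y)dy\leq\|\Pi\|_{B,\infty}$ for $x\in B$, integration gives
$$\|\tilde\Pi-\Pi\|_B^2\leq\frac8{f_0^2}\big(\|\tilde F-F\|^2+\|\Pi\|_{B,\infty}\|\tilde f-f\|^2\big)+4n^2|B|\,|G| .$$
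It remains to show that $\E|G|\leq Cn^{-3}$ for large $n$.

Put $\epsilon=f_0/6$. As $\delta>1/2$, the Cauchy--Schwarz inequality shows that $f^*$ is integrable. Since $\hat m\geq\ln\ln n$, for large $n$ we have, almost everywhere,
$$|f-f_{\hat m}|\leq\frac1{2\pi}\int_{|u|\geq\pi\ln\ln n}|f^*(u)|du\leq\epsilon .$$
On $G$ we have $|\tilde f-f|>3\epsilon$. So at almost every point of $G$, one of the functions $\hat f_{\hat m}-\bar f_{\hat m}$ and $\bar f_{\hat m}-f_{\hat m}$ exceeds $\epsilon$ in absolute value. These functions are the projections on $S_{\hat m}$ of $\hat f_D-\bar f_D$ and $\bar f_D-f_D$, where $D=\max\M'_n$ is deterministic.

For any $h\in L^2(\R)$ and any $m\leq D$,
$$\big|\{x:|h_m(x)|>\epsilon\}\big|\leq\epsilon^{-2}\|h\|^2\,\1_{\sqrt D\|h\|>\epsilon}.$$
Indeed, the set is empty by \eqref{sup} if $\sqrt D\|h\|\leq\epsilon$, and Chebyshev's inequality gives the bound otherwise. Consequently
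$$\epsilon^2\,\E|G|\leq\frac{\Delta(D)}n\,\E[U_D^2;U_D>t]+\frac Dn\,\E[Z_D^2;Z_D>z],$$
where
$$t=\epsilon\sqrt{\frac n{D\Delta(D)}},\qquad z=\frac{\epsilon\sqrt n}D .$$
By the definition of $\M'_n$, we have $t\geq\epsilon\ln n$ and $D\Delta(D)\leq n$. By \eqref{growth}, the latter implies $D^2\leq n$ and $D^{2+\eta}\leq Cn$. In particular $z\geq cn^{\eta/(4+2\eta)}$. For large $n$, Propositions~\ref{noise} and~\ref{chain} and the bound $w_D\leq1$ thus give
$$\E|G|\leq C\Big(e^{-c(\ln n)^2}+e^{-c\sqrt n}+e^{-cz^\omega}+\frac{D^6}{n^6}\Big).$$
The first three terms decrease faster than any power of $n$, and the last one is at most $n^{-3}$. \qed

\subsection{Technical Lemmas}

\begin{lem}\label{hilbert}
Let $S$ be a sum of at most $N$ independent centered random vectors $\xi_i$ in a real separable Hilbert space. Let $L,\sigma,w>0$ be such that, for all $i$ and all vectors $h$,
$$\|\xi_i\|\leq L,\qquad\E\|\xi_i\|^2\leq\sigma^2,\qquad\E\langle h,\xi_i\rangle^2\leq w\|h\|^2 .$$
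If $R\geq L$ and $R^2\geq4N\sigma^2$, then
$$P(\|S\|\geq R)\leq\exp\left(-\min\left(\frac{R^2}{128Nw},\frac R{12L}\right)\right).$$
\end{lem}

\emph{Proof of Lemma \ref{hilbert}: }
Put
$$\lambda=\min\left(\frac1{32Nw},\frac1{3RL}\right),\qquad\Phi(x)=\exp\big(\lambda\min(\|x\|^2,R^2)\big).$$
We claim that for every vector $x$,
\begin{equation}\label{step}
\E\,\Phi(x+\xi_i)\leq e^{3\lambda R^2/(4N)}\,\Phi(x).
\end{equation}
This is clear if $\|x\|\geq R$, because $\Phi$ is then maximal at $x$. If $\|x\|<R$, let
$$A=\|x+\xi_i\|^2-\|x\|^2=2\langle x,\xi_i\rangle+\|\xi_i\|^2 .$$
Then $\Phi(x+\xi_i)\leq e^{\lambda A}\Phi(x)$, and
$$\lambda|A|\leq3\lambda RL\leq1,\qquad\E A\leq\sigma^2,\qquad\E A^2\leq8R^2w+2L^2\sigma^2 .$$
Since $e^y\leq1+y+y^2$ for $|y|\leq1$, and $2\lambda L^2\leq1$,
$$\E e^{\lambda A}\leq1+2\lambda\sigma^2+8\lambda^2R^2w\leq1+\frac{\lambda R^2}{2N}+\frac{\lambda R^2}{4N}.$$
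This proves \eqref{step}. By independence we may apply \eqref{step} to one summand after another, which gives $\E\,\Phi(S)\leq e^{3\lambda R^2/4}$. As $\Phi(S)=e^{\lambda R^2}$ when $\|S\|\geq R$, we obtain $P(\|S\|\geq R)\leq e^{-\lambda R^2/4}$. \qed

\medskip
The last lemma is used only for Theorem~\ref{oracle}.

\begin{lem}\label{directional}
Let $\kappa=(1-s)_+$ if $s>0$, and $\kappa=\min(\gamma,1/2)$ if $s=0$. Then $w_m\leq Cm^{-d\kappa}$, where $C$ depends only on $k_0,k_1,b,\gamma,s$.
\end{lem}

\emph{Proof of Lemma \ref{directional}: }
Since $w_m\leq1$, we may assume that $s<1$. Put
$$\Lambda_m=\max_{|u|\leq\pi m}|q^*(u)|^{-2},\qquad J_m=\frac1{2\pi}\int_{-2\pi m}^{2\pi m}|q^*(u)|du .$$
Let $\|h\|=1$ and $H(y)=\langle h,\psi_m(\cdot-y)\rangle$. Then $H^*(u)=h^*(u)\1_{I_m}(u)/Q^*(-u)$, so $H$ is continuous and $\|H\|^2\leq\Lambda_m^d$. The Fourier transform of $H^2$ is bounded by $\|H\|^2$ and vanishes outside $I_{2m}$. By Fourier inversion,
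$$\E H^2(\be_1)=\frac1{(2\pi)^d}\int_{I_{2m}}(H^2)^*(u)\,Q^*(-u)\,du\leq(\Lambda_mJ_m)^d .$$
Thus $w_m\leq(\Lambda_mJ_m/\Delta(m))^d$.

By A2, $J_m\leq C$ if $s>0$, and $J_m\leq Cm^{1-\kappa}$ if $s=0$. In both cases $J_m\leq Cm^{1-s-\kappa}$. It is therefore enough to check that $\Delta(m)\geq cm^{1-s}\Lambda_m$.

By A2 again, $|q^*|^{-2}$ lies between two constant multiples of the function $\rho(u)=(1+u^2)^\gamma e^{2b|u|^s}$. This function is even, continuous, positive, and increasing for large $u$, so $\Lambda_m\leq C\rho(\pi m)$. On the interval $[\pi m-m^{1-s},\pi m]$ we have $|(\ln\rho)'|\leq Cm^{s-1}$, and hence $\rho\geq c\rho(\pi m)$. Integrating over this interval gives the required lower bound on $\Delta(m)$. \qed

\end{document}
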